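\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Convergence Sets of Linearizing Series]{On Convergence Sets of Linearizing Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linearization set of a family of holomorphic germs with fixed linear part is the set of parameters at which the linearizing series converges. We prove that, for every multiplier violating Brjuno's condition, the convergence set of an arbitrary divergent power series is a linearization set. For every non-Brjuno ratio of eigenvalues, the linearization sets of pencils of planar saddles are exactly the whole plane and the $F_\sigma$ polar sets. The dichotomy of Ilyashenko and P\'erez-Marco is therefore optimal. Over a Stein manifold, the convergence sets and the linearization sets are both shown to be the countable unions of holomorphically convex compact sets.
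\end{abstract}

\maketitle

\section{Introduction}

Let $\sum P_j(t)z^j$ be a formal series whose coefficients are polynomials in $t\in\CC^n$ with $\deg P_j\le j$. The set of $t$ for which it converges near $z=0$ is either $\CC^n$ or an $F_\sigma$ pluripolar set, and in the second case it is called a convergence set. The subject goes back to Hartogs, Lelong \cite{Le}, Abhyankar and Moh \cite{AM}, and Levenberg and Molzon \cite{LM}. Sathaye \cite{Sa} and Rib\'on \cite{Ri} showed that for $n=1$ all $F_\sigma$ polar sets occur. Ma and Neelon \cite{MN} obtained all countable unions of closed complete pluripolar sets in $\CC^n$, and Chen and Ma \cite{CM} enlarged this class. In these constructions the polynomials $P_j$ are chosen freely.

Series of this kind arise in problems of small divisors, where the $P_j$ are dictated by a convergent dynamical system. Building on an idea of Ilyashenko \cite{Il}, P\'erez-Marco \cite{PM2} proved a dichotomy for a pencil $X+tX'$ of germs of holomorphic maps or vector fields with fixed non-resonant linear part: either all members are linearizable, or the linearizable ones form a polar set. He noted that this set need not be empty. One would like to know whether the dynamics restricts it further. To our knowledge the sets that occur have not been determined for any linear part with divergent linearizing series.

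We prove that for planar saddles there is no further restriction. If $\theta>0$ is any non-Brjuno number and $E\subset\CC$ is any $F_\sigma$ polar set, then some pencil of vector fields with linear part $x\partial_x-\theta y\partial_y$ is linearizable exactly for $t\in E$. This rests on a general fact about germs of one variable. For every non-Brjuno multiplier, a formal power series can be encoded, polynomially in its coefficients, by a convergent germ which is linearizable if and only if the series converges. Thus every convergence set, affine or projective and in any dimension, is the convergence set of a linearizing series. Yoccoz's theorem \cite{Yo} on the existence of non-linearizable germs is the case of a single divergent series; it is not used in the proof.

We also treat coefficients that are holomorphic on a Stein manifold. There the convergence sets and the linearization sets are exactly the countable unions of holomorphically convex compact sets. For convergence sets in plane domains this is due to Al-Shutnawi, Liu and Ma \cite{ALM}.

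The main results are Theorems \ref{universal}, \ref{saddle} and \ref{stein}. The idea of inserting a cycle at each scale of the continued fraction, and gaining radius by doing so, is Yoccoz's (\cite{Yo}; see also \cite{PM1}). We carry it out by a quasiconformal surgery in the original coordinate, which makes it holomorphic in the parameters and compatible with rotations. Single germs were realized as holonomies of saddles by P\'erez-Marco and Yoccoz \cite{PY}. Our use of a Cauchy--Heine integral and Liouville's theorem in Section \ref{pencils} is modelled on the treatment of saddle-nodes by Sch\"afke and Teyssier \cite{ST}.

\section{Germs and Brjuno Numbers}

Let $\alpha$ be irrational and $\lambda=e^{2\pi i\alpha}$. Write $D(r)=\{|z|<r\}$ and $\DD=D(1)$. Unless otherwise stated, a \emph{germ} is a convergent series $f(z)=\lambda z+O(z^2)$, regarded as a function on its disc of convergence. Its \emph{linearizing series} is the unique formal $h(z)=z+O(z^2)$ with $f(h(z))=h(\lambda z)$, and $f$ is \emph{linearizable} if $h$ converges. This happens if and only if the iterates of $f$ are defined and uniformly bounded near $0$. (In that case a limit of the averages $n^{-1}\sum_{j<n}\lambda^{-j}f^{\circ j}$ is the inverse of $h$.)

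A \emph{cycle} of $f$ is a non-empty finite subset $Z$ of its disc of convergence with $0\notin Z$ and $f(Z)\subset Z$. A linearizable germ has no cycle in a sufficiently small disc $D(r)$.

Let $\cK(r,\eps)$ be the set of functions $ze^{u(z)}$, where $u$ is holomorphic on $D(r)$ and $\sup|u|<\eps$. Let $\cG(r,\eps)$ be the set of germs $\lambda ze^{u(z)}$, with $u$ as before and $u(0)=0$. Under composition the bounds $\eps$ add. By the argument principle,
\begin{equation}\label{inverse}
K\in\cK(r,\eps)\quad\text{implies}\quad K^{-1}\in\cK(re^{-\eps},\eps).
\end{equation}
Through $u$, these sets are open balls in Banach spaces. A map between such balls is \emph{holomorphic} if it takes holomorphic families to holomorphic families. It is then continuous, by the Schwarz lemma.

For $c\ne0$ put $c^*g(z)=g(cz)/c$. This operation maps $\cG(r,\eps)$ onto $\cG(r/|c|,\eps)$, and similarly for $\cK$.

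Let $p_n/q_n$ be the convergents of $\alpha$. The $q_n$ grow at least geometrically, and
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<|q_n\alpha-p_n|<\frac1{q_{n+1}}.
\end{equation}
The number $\alpha$ is \emph{non-Brjuno} if $\sum q_n^{-1}\log q_{n+1}=\infty$. When this sum is finite, every germ is linearizable \cite{Br}. The following fact is standard.

\begin{Lemma}\label{mobius}
If $\alpha$ is non-Brjuno, then so is $\alpha'=(a\alpha+b)/(c\alpha+d)$ for all integers $a,b,c,d$ with $ad\ne bc$.
\end{Lemma}

\begin{proof}
For $\kappa>2$ let $B_\kappa(\alpha)$ be the sum of $q^{-1}\log|\alpha-p/q|^{-1}$ over the reduced fractions with $|\alpha-p/q|<q^{-\kappa}$. All but finitely many of these are convergents. The remaining convergents would contribute at most $\kappa\sum q_n^{-1}\log q_n<\infty$. So $\alpha$ is non-Brjuno if and only if $B_\kappa(\alpha)=\infty$. The fractional linear map is injective, and for fractions near $\alpha$ it increases denominators and errors by at most a constant factor. Hence $B_4(\alpha)=\infty$ implies $B_3(\alpha')=\infty$.
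\end{proof}

\begin{Lemma}\label{arith}
Let $\alpha$ be non-Brjuno, let $d$ be a positive integer, and let $C,L,\eta>0$. There are positive multiples $k_1>\dots>k_l$ of $d$ such that the numbers $\vt_j=|\arg\lambda^{k_j}|$ satisfy
$$\vt_j\le\frac1{Ck_j},\qquad 2\vt_j^{1/2}\le\vt_{j+1}^C\ \ (j<l),$$
$$\sum_j\frac1{k_j}<\eta,\qquad \sum_j\frac1{k_j}\log\frac1{\vt_j}>L.$$
\end{Lemma}

\begin{proof}
Call $n$ good if $q_{n+1}\ge\exp\sqrt{q_n}$. Since $\sum q_n^{-1/2}<\infty$, the sum of $q_n^{-1}\log q_{n+1}$ over the good $n$ diverges. Take for the $k_j$ the numbers $dq_n$, with $n$ good and $n_0\le n\le n_1$. If $n_0$ is large, (\ref{cf}) shows that the angle belonging to $dq_n$ lies between $1/q_{n+1}$ and $2\pi d/q_{n+1}$. Thus $k_j=dq_n$ gives $\vt_j\le2\pi d\exp(-\sqrt{q_n})$ and $\vt_{j+1}\ge1/q_n$. The first three conditions therefore hold for large $n_0$. The last one then holds for large $n_1$.
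\end{proof}

We also need the measurable Riemann mapping theorem.

\begin{Lemma}\label{AB}
Let $\mu$ be measurable, supported in $\overline{D(R)}$, with $\|\mu\|_\infty<1$. There is a unique quasiconformal homeomorphism $\Phi$ of $\CC$ with Beltrami coefficient $\mu$ such that $\Phi(0)=0$ and $\Phi(z)-z$ is bounded. For each $z$, the value $\Phi(z)$ depends holomorphically on $\mu$, and $|\Phi(z)-z|\le5R\|\mu\|_\infty$.
\end{Lemma}

\begin{proof}
For all but the estimate see \cite{AB}. The map $\Phi$ is conformal outside $\overline{D(R)}$, so $\Phi(\overline{D(R)})$ has diameter at most $4R$ by Koebe's theorem. This set contains $0$. Hence $|\Phi(z)-z|\le5R$ on the disc, and everywhere by the maximum principle. Now apply the Schwarz lemma to the family $\tau\mu/\|\mu\|_\infty$, $\tau\in\DD$.
\end{proof}

\section{Some Operators on Germs}

\begin{Definition}
Let $g\in\cG(r,\eps)$, and let $f$ be a germ holomorphic on $D(r)$. An $(r,\eps)$-conjugacy from $g$ to $f$ is a map $K\in\cK(re^{-\eps},\eps)$ such that $f\circ K=K\circ g$ near $0$. It is said to be blocked if $f$ has a cycle in $D(re^\eps)$.
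\end{Definition}

Both sides of $f\circ K=K\circ g$ are holomorphic on $D(re^{-2\eps})$, so the identity holds there.

\begin{Lemma}\label{chain}
For $1\le j\le l$, let $K_j$ be an $(r_j,\eps_j)$-conjugacy from $g_{j-1}$ to $g_j$. Put $r=\min r_j$ and $\eta=\sum\eps_j$.

{\rm(i)} $K_l\circ\dots\circ K_1\in\cK(re^{-\eta},\eta)$.

{\rm(ii)} If every $K_j$ with $r_j<r_1e^{3\eta}$ is blocked, then $g_l$ has a cycle in $D(r_1e^{3\eta})$.
\end{Lemma}

\begin{proof}
Part (i) follows from $|K_j(z)|\le e^{\eps_j}|z|$. For (ii), put $a_j=r_1e^{3(\eps_1+\dots+\eps_j)}$. Since $K_1$ is blocked, $g_1$ has a cycle in $D(a_1)$. Suppose that $g_{j-1}$ has a cycle $Z$ in $D(a_{j-1})$. If $a_{j-1}\le r_je^{-2\eps_j}$, then $K_j(Z)$ is a cycle of $g_j$ in $D(a_j)$. Otherwise $r_je^{\eps_j}<a_j$. Then $K_j$ is blocked, and again $g_j$ has a cycle in $D(a_j)$.
\end{proof}

The next lemma replaces a germ close to the rotation by a conjugate germ that lives on a larger disc and has a cycle.

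\begin{Lemma}\label{surgery}
There is an absolute constant $C_0\ge1$ with the following property. Let $k$ be a positive integer such that $\vt:=|\arg\lambda^k|\le1/(C_0k)$. Then there are holomorphic maps
$$T:\cG(e^{1/k},\vt^{C_0})\to\cG(\vt^{-1/(2k)},2\vt^{1/2}),$$
$$K:\cG(e^{1/k},\vt^{C_0})\to\cK(e^{-1/k},1/k),$$
such that $K(g)$ is a blocked $(1,1/k)$-conjugacy from $g$ to $T(g)$. Both maps commute with $c^*$ when $c^k=1$.
\end{Lemma}

\begin{proof}
Put $\delta=\vt^{C_0}$, with $C_0\ge400$. Call a quantity \emph{negligible} if it is bounded by $\vt^{-C}\delta$, where $C$ is absolute and independent of $C_0$. Since $k\le1/\vt$, absolute constants and fixed powers of $k$ may be absorbed in such a bound. Only finitely many negligible bounds occur below. We take $C_0$ so large that all of them are less than $\vt^{10}$.

\smallskip
\emph{The model.} The function $p(\zeta)=\zeta(1-\zeta^k)^{-1/k}$ maps $\DD$ conformally onto $\Omega=\{\re z^k>-1/2\}$, with inverse $z(1+z^k)^{-1/k}$. It conjugates the rotation to
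$$f_0(z)=\lambda z\bigl(1+(1-\lambda^k)z^k\bigr)^{-1/k}.$$
Put $V=\{|z|^k<1/\vt\}$ and $U=\{|z|^k<1/(10\vt)\}$. The map $f_0$ is holomorphic on $V$, and on $U$ we have $|f_0|^k\le1/(9\vt)$ and $|f_0'|\le2$. It multiplies $z^k/(1+z^k)$ by $\lambda^k$. Hence it preserves $\Omega$, the complement of $\overline\Omega$, and the finite set $Z=\{z^k=-1\}$.

Let $S$ consist of $0$ and the points $\zeta\in\DD$ with $|\arg\zeta^k|\le2\vt$. If $\zeta\in S$ and $z=p(\zeta)\in U$, then
$$5\vt\le|1+z^k|^{-1}=|1-\zeta^k|\le k(1-|\zeta|)+2\vt.$$
Therefore
\begin{equation}\label{away}
\zeta\in S,\ p(\zeta)\in U\quad\text{imply}\quad|\zeta|\le1-3\vt^2.
\end{equation}
In particular, $U\cap p(S)$ is closed in $U$.

\smallskip
\emph{A conjugacy outside $S$.} Let $g\in\cG(e^{1/k},\delta)$ and $\psi(\zeta)=g(\zeta)-\lambda\zeta$. On $D(1+1/(2k))$ we have $|\psi(\zeta)|\le2\delta|\zeta|$ and $|\psi'|\le12k\delta$. Let $\chi$ be the function of $|\arg\zeta^k|$ that equals $0$ on $[0,\vt]$, equals $1$ on $[2\vt,\pi]$, and is linear in between. Then $|\nabla\chi|\le k/(\vt|\zeta|)$. Define functions on $\overline\DD$, all vanishing at $0$, by $u_0=0$ and
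$$u_{j+1}(\lambda\zeta)=\chi(\zeta)\bigl(\lambda u_j(\zeta)+\psi(\zeta+u_j(\zeta))\bigr).$$
By induction, for $j\le8/\vt$ they are well defined, $|u_j(\zeta)|\le4j\delta|\zeta|$, and their Lipschitz constants satisfy
$$\ell_{j+1}\le\ell_j+12k\delta(1+\ell_j)+4(j+1)\delta k/\vt.$$
So $u_j$ and $\ell_j$ are negligible, uniformly in this range of $j$.

The recursion shows that $u_{j+1}(\lambda\zeta)=u_j(\lambda\zeta)$ whenever $\chi$ vanishes at one of the points $\zeta,\lambda^{-1}\zeta,\dots,\lambda^{1-j}\zeta$. The arguments of their $k$-th powers move in steps of $\vt$, so for $j=\lceil2\pi/\vt\rceil$ this holds for every $\zeta\ne0$. With this $j$, put $\gamma(\zeta)=\zeta+u_j(\zeta)$. Then $\gamma$ is a bi-Lipschitz map with negligible Beltrami coefficient, $\gamma(\DD)\supset D(1-\vt^{10})$, and
\begin{equation}\label{gamma}
g(\gamma(\zeta))=\gamma(\lambda\zeta)\qquad(\zeta\in\DD\setminus S).
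\end{equation}

\smallskip
\emph{The surgery.} Let $H=\gamma\circ p^{-1}$ on $\Omega$. Define
$$\tilde f=H^{-1}\circ g\circ H\ \text{ on }U\cap\Omega,\qquad \tilde f=f_0\ \text{ on }U\setminus p(S).$$
These two open sets cover $U$, and by (\ref{gamma}) the formulas agree on their intersection. Suppose that $z=p(\zeta)\in U\cap p(S)$. By (\ref{away}), the point $\gamma^{-1}(g(\gamma(\zeta)))$ is defined and is at negligible distance from $\lambda\zeta$. Moreover, $|p'|\le\vt^{-4}$ on $D(1-\vt^2)$. Thus $\tilde f$ is a well defined quasiregular map, $\tilde f-f_0$ is negligible on $U$, and $\tilde f(U)\subset V$.

Let $\mu$ be the Beltrami coefficient of $H$ on $\Omega\cap V$, extended by $0$, and let $\Phi$ be given by Lemma \ref{AB}. Then $\Phi(z)-z$ is negligible. The map $K:=\Phi\circ H^{-1}$ is conformal on $H(\Omega\cap V)$, and $\Phi$ is conformal off $\overline\Omega$. Consequently $f:=\Phi\circ\tilde f\circ\Phi^{-1}$ is holomorphic on $\Phi(U\setminus\partial\Omega)$. It is quasiregular, and $\Phi(\partial\Omega)$ has measure zero, so it is holomorphic on $\Phi(U)$. We have $K(0)=0$ and $f\circ K=K\circ g$ near $0$. Hence $f$ is a germ with multiplier $\lambda$.

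On $D(\vt^{-1/(2k)})$, which is contained in $\Phi(U)$, the difference $f-f_0$ is negligible and $|\log(f_0(z)/(\lambda z))|\le\frac32\vt^{1/2}$. On $D(e^{-1/k})$, the map $K$ is defined, $K-p$ is negligible, and $|\log(p(\zeta)/\zeta)|<1/(2k)$. Both differences vanish at $0$, so they remain negligible after division by the variable. Thus $T(g):=f$ and $K(g):=K$ belong to the stated balls. The set $\Phi(Z)$ is a cycle of $f$ in $D(e^{1/k})$.

\smallskip
\emph{Dependence on $g$.} If $c^k=1$, replacing $g$ by $c^*g$ replaces $\gamma$ and $\Phi$ by $c^*\gamma$ and $c^*\Phi$. This proves the last assertion of the lemma.

Let $g_\tau$ be a holomorphic family. Then $\gamma_\tau(\zeta)$ is holomorphic in $\tau$ and uniformly Lipschitz in $\zeta$. By Cauchy's formula, $\gamma_\tau$ is holomorphic in the Lipschitz norm. Hence $\mu_\tau$ and $\Phi_\tau(z)$ are holomorphic in $\tau$. Fix $\tau_0$ and $z\in D(1/10)$, and write $z=\gamma_{\tau_0}(\zeta)$. From $K_\tau\circ\gamma_\tau=\Phi_\tau\circ p$ and the uniform bound on $K_\tau$ we get
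$$K_\tau(z)=\Phi_\tau(p(\zeta))-K_\tau'(z)\,(\gamma_\tau(\zeta)-z)+O(|\tau-\tau_0|^2).$$
This shows first that $K_\tau\to K_{\tau_0}$ on $D(1/10)$, so that $K'_\tau\to K'_{\tau_0}$. It then shows that $K_\tau(z)$ is complex differentiable at $\tau_0$. Therefore the Taylor coefficients of $K_\tau$, and those of $f_\tau=K_\tau\circ g_\tau\circ K_\tau^{-1}$, are holomorphic in $\tau$. Both families are bounded, so they are holomorphic.
\end{proof}

\emph{From now on $\alpha$ is non-Brjuno.} Repeated use of the lemma then gives an arbitrarily large gain of radius.

\begin{Proposition}\label{block}
Let $d$ be a positive integer, $L\ge2$ and $0<\eta<1$. There are $\delta\in(0,\eta)$ and holomorphic maps
$$Y:\cG(2,\delta)\to\cG(L,\eta),\qquad\Gamma:\cG(2,\delta)\to\cK(e^{-\eta},\eta),$$
such that $\Gamma(g)$ is a blocked $(1,\eta)$-conjugacy from $g$ to $Y(g)$. Both maps commute with $c^*$ when $c^d=1$.
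\end{Proposition}

\begin{proof}
Choose $k_1,\dots,k_l$ by Lemma \ref{arith}, with $C=C_0$, so that
$$\eta':=\sum k_j^{-1}<\eta^2/4,\qquad \sum k_j^{-1}\log(1/\vt_j)>2\log L+2.$$
Let $T_j$ be the map of Lemma \ref{surgery} for $k=k_j$. Put $\delta=\vt_1^{C_0}$, $r_1=1$, and $r_{j+1}=r_j\vt_j^{-1/(2k_j)}e^{-1/k_{j+1}}$. Then $r_j\ge e^{-\eta'}$ for all $j$. For $g_0\in\cG(2,\delta)$ define
$$g_j=(1/r_j)^*\,T_j(r_j^*g_{j-1})\in\cG\bigl(r_j\vt_j^{-1/(2k_j)},2\vt_j^{1/2}\bigr).$$
For $j<l$ this gives $g_j\in\cG(r_{j+1}e^{1/k_{j+1}},\vt_{j+1}^{C_0})$, so the recursion can be continued. For $j=l$ it gives $g_l\in\cG(L,\eta)$, and we put $Y(g_0)=g_l$.

At each step Lemma \ref{surgery} provides a blocked $(r_j,1/k_j)$-conjugacy from $g_{j-1}$ to $g_j$. Let $\Gamma(g_0)$ be their composition. By Lemma \ref{chain}, it belongs to $\cK(e^{-2\eta'},\eta')$, and $g_l$ has a cycle in $D(e^{3\eta'})$. Since $3\eta'<\eta$ and $d$ divides every $k_j$, all the assertions follow.
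\end{proof}

We now let a parameter $s$ control the size of the cycle. The difficulty is to include the value $s=0$, at which the cycle has moved off to infinity.

\begin{Proposition}\label{stage}
Let $d$ be a positive integer, $\rho\ge2$, $M\ge1$ and $0<\eps<1/10$. There are $\delta>0$ and a holomorphic map
$$F:D(M^d)\times\cG(40\rho,\delta)\to\cG(\rho,\eps)$$
with the following properties.

{\rm(i)} $F(c^ds,c^*g)=c^*F(s,g)$ for $|c|=1$.

{\rm(ii)} With $r=1/\max(1,|s|^{1/d})$, there is an $(r,\eps)$-conjugacy from $g$ to $F(s,g)$. It is blocked if $r<1$.
\end{Proposition}

\begin{proof}
Put $\sigma_0=1/(20\rho)$ and $\mathcal A=\{\sigma_0<|\sigma|<2\sigma_0\}$. On the space $H^\infty(\mathcal A\times D(2\rho))$, let $\Pi$ be the projection that keeps the nonnegative powers of $\sigma$ in the Laurent series. By Cauchy's formula, $\Pi$ and $1-\Pi$ have norm at most an absolute constant $C_1\ge1$. Apply Proposition \ref{block} with $L=4\rho M$ and $\eta=\eps/(10C_1)$.

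For $g\in\cG(40\rho,\delta)$ and $\sigma_0<|\sigma|<M$, put
$$Y_\sigma=\sigma^*Y((1/\sigma)^*g),\qquad\Gamma_\sigma=\sigma^*\Gamma((1/\sigma)^*g).$$
Then $Y_\sigma\in\cG(4\rho,\eta)$, and $\Gamma_\sigma$ is a blocked $(1/|\sigma|,\eta)$-conjugacy from $g$ to $Y_\sigma$. Both depend only on $\sigma^d$ and $g$.

For $\sigma\in\mathcal A$ write $\Gamma_\sigma(z)=ze^{\kappa(\sigma,z)}$. We have $|\kappa|<\eta$ on $D(8\rho)$, and hence $|z\,\partial_z\kappa|\le\eta$ on $D(4\rho)$. It follows that
$$a\mapsto-\Pi\bigl[\kappa(\sigma,ze^{a(\sigma,z)})\bigr]$$
is a contraction of the ball $\|a\|\le1/2$ into itself. Let $a$ be its fixed point, and put
$$b=a+\kappa(\sigma,ze^a)=(1-\Pi)\bigl[\kappa(\sigma,ze^a)\bigr].$$
Both functions depend holomorphically on $g$ and are bounded by $\eps/10$. With the same bound, $a$ extends to $|\sigma|<2\sigma_0$ and $b$ extends to $|\sigma|>\sigma_0$. The maps $A_\sigma=ze^a$ and $B_\sigma=ze^b$ belong to $\cK(2\rho,\eps/5)$, and $\Gamma_\sigma\circ A_\sigma=B_\sigma$ on $\mathcal A$. Therefore the formulas
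$$F=\begin{cases}A_\sigma^{-1}\circ g\circ A_\sigma,&|\sigma|<2\sigma_0,\\ B_\sigma^{-1}\circ Y_\sigma\circ B_\sigma,&\sigma_0<|\sigma|<M,\end{cases}$$
agree on $\mathcal A$. By (\ref{inverse}) they define an element of $\cG(\rho,\eps)$, holomorphic in $(\sigma,g)$.

By uniqueness of the fixed point, $F$ depends only on $s=\sigma^d$ and $g$. If $|c|=1$, replacing $g$ by $c^*g$ replaces $\kappa(\sigma,z)$ by $\kappa(\sigma/c,cz)$. This substitution commutes with $\Pi$, so $a$ and $b$ change in the same way. This gives (i).

The conjugacy in (ii) is $A_\sigma^{-1}$ in the first range of $\sigma$, and $B_\sigma^{-1}\circ\Gamma_\sigma$ in the second. If $|\sigma|>1$, then $Y_\sigma$ has a cycle in $D(re^\eta)$. Its image under $B_\sigma^{-1}$ is a cycle of $F$ in $D(re^\eps)$.
\end{proof}

A polynomial $Q(s_1,s_2,\dots)$ has \emph{weight} $j$ if $Q(cs_1,c^2s_2,\dots)=c^jQ(s_1,s_2,\dots)$. Such a polynomial involves only $s_1,\dots,s_j$.

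\begin{Theorem}\label{universal}
Let $\alpha$ be non-Brjuno, and let $M_1,M_2,\ldots\ge1$ be arbitrary. There are polynomials $Q_j$ of weight $j$, $j\ge1$, with the following property. Let $s=(s_1,s_2,\dots)$ and $R>0$ satisfy $|s_j|R^j<M_j^j$ for all $j$. Then
$$f_s(z):=\lambda z\Bigl(1+\sum_{j\ge1}Q_j(s)z^j\Bigr)$$
belongs to $\cG(R,1)$, and $f_s$ is linearizable if and only if the series $\sum s_jz^j$ converges near $0$. If the series diverges, $f_s$ has cycles in every neighborhood of $0$.
\end{Theorem}

\begin{proof}
Put $\rho_j=2\cdot80^{j-1}$. Using Proposition \ref{stage} with $d=j$, choose successively
$$F_j:D(M_j^j)\times\cG(40\rho_j,\delta_j)\to\cG(\rho_j,\eps_j),$$
where $\eps_j<2^{-j}/10$ and $\eps_{j+1}<\delta_j$. For a sequence $s$ with $|s_j|<M_j^j$, define
$$g_{n+1,n}(z)=\lambda z,\qquad g_{j,n}=F_j(s_j,g_{j+1,n})\quad(j=n,n-1,\dots,1).$$

By Proposition \ref{stage}(i), replacing each $s_j$ by $c^js_j$, with $|c|=1$, replaces $g_{j,n}$ by $c^*g_{j,n}$. The coefficient of $z^{m+1}$ in $g_{j,n}$ is holomorphic on a polydisc in $(s_1,\dots,s_n)$, and so it is a polynomial of weight $m$. The same property shows that $F_n(0,\lambda z)$ commutes with all rotations, so that it equals $\lambda z$. Hence this coefficient is independent of $n$ for $n\ge\max(j,m)$. It follows that $g_{j,n}$ converges locally uniformly on $D(\rho_j)$ to a germ $g_j$. Since $\rho_{j+1}>40\rho_j$, $\eps_{j+1}<\delta_j$, and $F_j$ is continuous, we have $g_j=F_j(s_j,g_{j+1})$.

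Define the $Q_m$ by $f_s=g_1$. Replacing $s_j$ by $s_jR^j$ replaces the series $f_s$ by $R^*f_s$. So it suffices to prove the theorem for $R=1$, in which case $f_s\in\cG(1,1)$. Put $r_j=1/\max(1,|s_j|^{1/j})$.

Suppose that $\sum s_jz^j$ converges, so that $r:=\inf r_j>0$. By Proposition \ref{stage}(ii) and Lemma \ref{chain}(i), there are $h_n\in\cK(r/2,1/10)$ with $g_{1,n}(h_n(z))=h_n(\lambda z)$. By Montel's theorem a subsequence converges to a function $h$ with $h(0)=0$, $h'(0)\ne0$ and $f_s(h(z))=h(\lambda z)$. Thus $f_s$ is linearizable.

Suppose that $\sum s_jz^j$ diverges, so that $\inf r_j=0$. Take $j$ with $r_j<1/2$, and consider the conjugacies from $g_{j+1}$ to $g_j$, from $g_j$ to $g_{j-1}$, and so on down to $g_1$. Those with $r_m<2r_j$ are blocked. By Lemma \ref{chain}(ii), $f_s$ has a cycle in $D(2r_j)$. Since $r_j$ can be arbitrarily small, $f_s$ is not linearizable.
\end{proof}

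Under the hypothesis of the theorem, Cauchy's inequalities give
\begin{equation}\label{cauchy}
|Q_j(s)|\le eR^{-j}.
\end{equation}

\section{Linearization Sets in Affine and Projective Spaces}

For a series $P=\sum P_j(t)z^j$, let $\Conv(P)$ be the set of $t$ for which it converges near $z=0$. For a family $f=(f_t)$, let $\Lin(f)$ be the set of $t$ for which $f_t$ is linearizable. As in \cite{MN}, a \emph{convergence set} in $\CC^n$ is a proper subset of the form $\Conv(P)$, where the $P_j$ are polynomials with $\deg P_j\le j$.

\begin{Definition}
A family $f_t(z)=\lambda z(1+\sum_{j\ge1}a_j(t)z^j)$, $t\in\CC^n$, is admissible if it is holomorphic near $\CC^n\times\{0\}$ and each $a_j$ is a polynomial of degree at most $j$.
\end{Definition}

The name is taken from \cite{Ge}. These families are covered by the dichotomy in \cite[Theorem 1, Remark 4]{PM2}.

\begin{Theorem}\label{affine}
Let $\alpha$ be non-Brjuno. A proper subset of $\CC^n$ equals $\Lin(f)$ for some admissible family $f$ if and only if it is a convergence set.
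\end{Theorem}

\begin{proof}
The coefficient of $z^{j+1}$ in the linearizing series $h_t$ of $f_t$ is a polynomial of weight $j$ in $a_1(t),\dots,a_j(t)$. So it has degree at most $j$ in $t$, and $\Lin(f)=\Conv(h_t(z)/z)$.

Conversely, let $E=\Conv(P)$ with $\deg P_j\le j$. Choose $M_j\ge1$ so that $|P_j(t)|<M_j^j(1+|t|)^j$ on $\CC^n$. In Theorem \ref{universal} put $s_j=P_j(t)$ and $R=1/(1+|t|)$. The polynomials $a_j=Q_j(P_1,\dots,P_j)$ have degree at most $j$, and by (\ref{cauchy})
\begin{equation}\label{aj}
|a_j(t)|\le e(1+|t|)^j.
\end{equation}
The resulting family is admissible, and $\Lin(f)=E$.
\end{proof}

A convergence set in $\PP^{n-1}$ is the set of lines through $0$ along which a divergent series in $n$ variables converges. By Hartogs' theorem it is a proper subset. If $u$ is holomorphic near $0\in\CC^n$ and $u(0)=\lambda$, the map $x\mapsto u(x)x$ preserves each line through $0$. On the line through $x$ it induces the germ $zu(zx)$.

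\begin{Theorem}\label{projective}
Let $\alpha$ be non-Brjuno. A proper subset of $\PP^{n-1}$ is the set of lines on which some such map $u(x)x$ is linearizable if and only if it is a convergence set.
\end{Theorem}

\begin{proof}
As in the previous proof, the coefficient of $z^{j+1}$ in the linearizing series of $zu(zx)$ is homogeneous of degree $j$ in $x$. So this series is $zv(zx)$ for a formal series $v$, which gives one implication.

For the other, let $\sum P_j(x)$ be the homogeneous expansion of a divergent series. Choose $M_j\ge1$ with $|P_j|<M_j^j$ on the closed unit ball. The polynomial $Q_j(P_1,\dots,P_j)$ is homogeneous of degree $j$, and by (\ref{cauchy}) it is bounded by $e$ on that ball. Hence $u=\lambda(1+\sum Q_j(P_1,\dots,P_j))$ is holomorphic in the open ball, and Theorem \ref{universal} applies on each line.
\end{proof}

Ma and Neelon \cite{MN} proved that countable unions of closed complete pluripolar sets, in $\CC^n$ or in $\PP^{n-1}$, are convergence sets. In $\CC$ and in $\PP^1$ the convergence sets are exactly the $F_\sigma$ polar sets \cite{Sa,Ri,MN}. This gives the following corollaries, together with their projective versions.

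\begin{Corollary}
Every countable union of closed complete pluripolar sets in $\CC^n$ is the linearization set of an admissible family.
\end{Corollary}

\begin{Corollary}\label{line}
The linearization sets of admissible families with one parameter are $\CC$ and the $F_\sigma$ polar sets.
\end{Corollary}

\section{Linearization Sets of Pencils}\label{pencils}

A \emph{pencil} is a family $X+tX'$, $t\in\CC$, of holomorphic maps or vector fields near a fixed or singular point $0$, with $X'$ of order at least two. A member is \emph{linearizable} if a holomorphic change of coordinates reduces it to its linear part. A vector field is \emph{orbitally linearizable} if this is possible after multiplication by a non-vanishing holomorphic function.

If the linear part is non-resonant, the linearization set of a pencil is $\CC$ or a polar set \cite[Theorems 1 and 5]{PM2}. It is also $F_\sigma$. Indeed, the coefficients $h_\kappa(t)$ of the linearizing series are polynomials, and the set is the union over $m$ of the closed sets $\{t:|h_\kappa(t)|\le m^{|\kappa|}\text{ for all }\kappa\}$. We prove the converse, first for maps.

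\begin{Theorem}\label{maps}
Let $\alpha$ be non-Brjuno, let $0<|\mu|<1$, and let $E$ be a convergence set in $\CC^n$. There is a family of local biholomorphisms $F_t$ of $(\CC^{n+1},0)$, affine in $t\in\CC^n$, with the non-resonant linear part $\operatorname{diag}(\lambda,\mu,\dots,\mu)$ and with $\Lin(F)=E$.
\end{Theorem}

\begin{proof}
Let $E=\Conv(P)$ with $\deg P_j\le j$. Apply Theorem \ref{universal} with $s_{2j}=P_j(t)$, $s_{2j-1}=0$, $R=(1+|t|)^{-1/2}$ and suitable $M_j$. We obtain germs $f_t(z)=\lambda z(1+\sum a_j(t)z^{2j})$ with $\Lin(f)=E$, where $\deg a_j\le j$ and (\ref{aj}) holds. Hence $f_t(z)=G(z,tz^2)$, where
$$G(z,y)=\lambda z\Bigl(1+\sum z^{2j}a_j(y/z^2)\Bigr)$$
is holomorphic for $|z|^2+|y|<1$, $y\in\CC^n$. Put
$$F_t(z,y)=\bigl(G(z,y),\ \mu y+t(G(z,y)^2-\mu z^2)\bigr).$$
In the coordinates $z$ and $w=y-tz^2$, this is $(z,w)\mapsto(G(z,w+tz^2),\mu w)$. Its restriction to $\{w=0\}$ is $f_t$.

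If $F_t$ is linearizable, its iterates are bounded near $0$, and so $f_t$ is linearizable. If $f_t$ is linearizable, a change of the coordinate $z$ brings $F_t$ to the form $(\lambda ze^{b(z,w)},\mu w)$ with $|b|\le C|w|$. Orbits that start near $0$ then stay near $0$, and $z\exp\sum_{j\ge0}b\circ F_t^{\circ j}$ converges. This function and $w$ are linearizing coordinates.
\end{proof}

For vector fields we can work in the plane, the lowest dimension in which small divisors occur. Put
$$\Sigma_0=\{-\tfrac{3\pi}2<\im v<-\tfrac\pi2\},\qquad\Sigma=\{|\im v|<\tfrac{3\pi}2\}.$$

\begin{Lemma}\label{heine}
Let $c>0$. To each holomorphic $\phi$ on $\Sigma_0$ with $\|\phi\|:=\sup|\phi(v)|e^{c|\re v|}<\infty$, one can assign linearly a holomorphic function $N=\mathcal S\phi$ on $\Sigma$ such that $|N|\le C(c)\|\phi\|$, $N(0)=0$, and
$$N(v+2\pi i)-N(v)=\phi(v)\qquad(v\in\Sigma_0).$$
\end{Lemma}

\begin{proof}
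For $-3\pi/2<h<-\pi/2$ and $h<\im v<h+2\pi$, put
$$N(v)=-\frac1{4\pi i}\int_{\mathbb R+ih}\phi(v')\coth\frac{v'-v}2\,dv'.$$
By Cauchy's theorem this does not depend on $h$, and it defines $N$ on $\Sigma$. The residue theorem gives the difference equation. Taking $h=-5\pi/4$ or $h=-3\pi/4$ bounds $N$ for $|\im v|\le\pi$, and the equation bounds it on the rest of $\Sigma$. Finally, subtract $N(0)$.
\end{proof}

\begin{Theorem}\label{saddle}
Let $\theta>0$ be non-Brjuno. A set $E\subset\CC$ is the linearization set of a pencil of vector fields on $(\CC^2,0)$ with linear part $x\partial_x-\theta y\partial_y$ if and only if $E=\CC$ or $E$ is an $F_\sigma$ polar set. If $0\in E$, the pencil can be taken of the form
\begin{equation}\label{pencil}
X_t=x\partial_x+\bigl(2y-A(x,y)(y-tx^2)\bigr)\partial_y,\qquad A(0)=\theta+2,
\end{equation}
with $X_t$ not even orbitally linearizable for $t\notin E$.
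\end{Theorem}

\begin{proof}
Necessity was recalled above. For $E=\CC$ take $A$ constant. Let $E$ be an $F_\sigma$ polar set containing $0$. It is enough to treat this case. Any other non-empty set is reached by translating $t$, and the empty set by a constant pencil consisting of one non-linearizable $X_t$.

Choose a positive integer $k$ so large that $\alpha:=k/(\theta+2)$ satisfies $\theta\alpha\ge4$, and put $m=\lfloor\alpha\rfloor+1$. Then $k\ge2m+2$, and $\alpha$ is non-Brjuno by Lemma \ref{mobius}. Let $(f_t)$ be the admissible family with $\Lin(f)=E$ constructed in Theorem \ref{affine}. By (\ref{aj}),
$$f_t(\zeta)=\lambda\zeta e^{u(\zeta,t\zeta)},$$
where $u$ is holomorphic near $0\in\CC^2$ and $u(0)=0$.

\smallskip
\emph{Construction of $A$.} Put $\tau(v)=1/(1-e^v)$ and $J(v)=e^{\alpha v}\tau(v)^m$. On $\Sigma_0$ we have $\re e^v<0$. Hence $|\tau|\le1$ and $|J|\le e^{-c|\re v|}$ there, with $c=\min(\alpha,m-\alpha)$. Put
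$$a=x^{k-2m}y^m,\qquad b=x^{k-2m-2}y^{m+1}.$$
For $(x,y)$ in a small bidisc, Lemma \ref{heine} shows that
$$N\mapsto\mathcal S\bigl[u(aJe^N,b\tau Je^N)\bigr]$$
is a contraction of the closed unit ball of $H^\infty(\Sigma)$ into itself. Its fixed point $N(v,x,y)$ is holomorphic in all three variables, with $|N|\le1$ and $N(0,x,y)=N(v,0,0)=0$.

For $xyv\ne0$ consider the functions
$$t=\tau y/x^2,\qquad I=aJe^N=x^kt^me^{\alpha v+N}.$$
Since $tI=b\tau Je^N$ and $J(v+2\pi i)=\lambda J(v)$, the fixed point equation gives
\begin{equation}\label{jump}
I(v+2\pi i,x,y)=f_t(I(v,x,y))\qquad(v\in\Sigma_0).
\end{equation}
The vector fields
$$V=x\partial_x+2y\partial_y,\qquad W=\partial_v+(1-\tau)y\partial_y$$
have period $2\pi i$ in $v$. Since $\tau'=\tau(\tau-1)$, they satisfy $Vt=Wt=0$. Therefore
\begin{equation}\label{ratio}
\frac{WI}{VI}=\frac{\alpha+\partial_vN+(1-\tau)y\,\partial_yN}{k+VN}.
\end{equation}
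We shrink the bidisc so that $|VN|<1/2$ for all $v$. The pole of $\tau$ at $v=0$ is cancelled by the zero of $\partial_yN$. So the right side of (\ref{ratio}) is holomorphic for $v\in\Sigma$, and it is bounded for $|\im v|\le\pi$.

Apply $V$ and $W$ to (\ref{jump}). Under $v\mapsto v+2\pi i$, both $VI$ and $WI$ are multiplied by $f_t'(I)$. Hence (\ref{ratio}) is periodic in $v$, and by Liouville's theorem it does not depend on $v$. At $x=y=0$ it equals $\alpha/k$. Let $A(x,y)$ be its reciprocal, so that $A(0)=\theta+2$. Then
\begin{equation}\label{integral}
(V-AW)I=0,\qquad\text{that is,}\qquad k+VN=A(\alpha+WN).
\end{equation}
Define $X_t$ by (\ref{pencil}).

\smallskip
\emph{A criterion.} Fix $t$ and put $w=y-tx^2$. Then $X_tx=x$ and $X_tw=(2-A)w$. Consider the equation
\begin{equation}\label{cohom}
X_tM=\alpha A-k
\end{equation}
for a function $M$ holomorphic near $0$. If it has a solution, then $x$ and $we^{M/\alpha}$ are linearizing coordinates, since $2-k/\alpha=-\theta$.

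Suppose, in the other direction, that $X_t$ is orbitally linearizable. The axes are the only invariant analytic curves of a linear saddle through $0$, because $\theta$ is irrational. So the linearizing coordinates have the form $xe^{M_1}$ and $we^{M_2}$, and $X_t$ annihilates $\theta(\log x+M_1)+\log w+M_2$. Then $M=\alpha(\theta M_1+M_2)$ solves (\ref{cohom}). It remains to show that (\ref{cohom}) is solvable exactly for $t\in E$.

\smallskip
\emph{The parameter $t=0$.} Average the second identity in (\ref{integral}) over real $v\in[T,2T]$, and let $T\to\infty$. The averages of $\partial_vN$ and of $\tau y\,\partial_yN$ tend to $0$. A limit $M$ of the averages of $N$ therefore satisfies $k+VM=A(\alpha+y\,\partial_yM)$. This is (\ref{cohom}) for $t=0$.

\smallskip
\emph{The parameters $t\ne0$.} The surface $\tau y=tx^2$ is parametrized by $(v,x)$, with $w=-tx^2e^v$. On it $V-AW$ is the field $x\partial_x-A\partial_v$, which projects to $X_t$. By (\ref{integral}), $I=x^kt^me^{\alpha v+N}$ is a first integral of this field. Moreover,
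$$|I|\le e|t|^{m-\alpha}|x|^{\theta\alpha}|w|^\alpha,$$
so $I$ is small when $(x,w)$ is small.

Suppose that $t\in E$. Let $\zeta e^{\beta(\zeta)}$, with $\beta(0)=0$, be the inverse of the linearizing series of $f_t$. Thus $\beta(f_t(\zeta))+u(\zeta,t\zeta)=\beta(\zeta)$. Put $M=N+\beta(I)$. The jump of $N$ is $u(I,tI)$, so by (\ref{jump}) $M$ takes the same value at $v$ and at $v+2\pi i$. Hence $M$ is a single-valued bounded holomorphic function of $(x,w)$ near $0$, for $xw\ne0$. It extends across the axes. Since $Ie^{\beta(I)}=x^kt^me^{\alpha v+M}$ is a first integral, $M$ solves (\ref{cohom}).

Conversely, suppose that $M$ solves (\ref{cohom}). Near the segment $[-\pi i,\pi i]\times\{0\}$ of the $(v,x)$-plane, the functions
$$\xi=t^{m/k}xe^{(\alpha v+N)/k},\qquad\xi'=xe^{(\alpha v+M)/k}$$
are first integrals of $x\partial_x-A\partial_v$, and $\xi^k=I$. In the coordinates $(v,\xi)$ this field is $-A\partial_v$. So $\xi'=\psi(\xi)$ for a local biholomorphism $\psi$ of $(\CC,0)$. The points $(\pm\pi i,x)$ lie over the same point $(x,y)$, and hence $|\xi'|$ has the same value at both. By (\ref{jump}), $f_t$ maps the neighborhood $\{\zeta^k:|\psi(\zeta)|<r\}$ of $0$ into itself for all small $r$. Thus $f_t$ is linearizable, and $t\in E$.
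\end{proof}

\begin{Corollary}
Let $\theta>0$ be non-Brjuno, and let $E$ be an $F_\sigma$ polar set containing $0$. There is a holomorphic vector field $X'$ of order at least two such that $x\partial_x-\theta y\partial_y+tX'$ is linearizable exactly for $t\in E$.
\end{Corollary}

\begin{proof}
Write (\ref{pencil}) in coordinates that linearize $X_0$.
\end{proof}

For orbital linearization it is enough to vary one Taylor coefficient.

\begin{Corollary}
Let $\theta>0$ be non-Brjuno, and let $E$ be a non-empty $F_\sigma$ polar set. There is a holomorphic vector field $X$ with linear part $x\partial_x-\theta y\partial_y$ such that $X+tx^2\partial_y$ is orbitally linearizable exactly for $t\in E$.
\end{Corollary}

\begin{proof}
Multiply (\ref{pencil}) by $A(0)/A$, and make an affine change of $t$.
\end{proof}

Pencils $f+tg$ of maps of one variable behave differently. If $g''(0)\ne0$, they are quadratic-like for large $|t|$, so their linearization sets are bounded by \cite{DH} and \cite{Yo}. We do not determine which sets occur for them.

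\section{Convergence Sets in Stein Manifolds}

Let $T$ be a Stein manifold. A \emph{holomorphic family} of germs over $T$ is a function $f_t(z)=\lambda z+O(z^2)$ holomorphic near $T\times\{0\}$. For $p\in\cO(T)$ and $\eps>0$, we call the sets $\{\re p\le0\}$ and $\{\re p\ge\eps\}$, taken in either order, a \emph{separated pair}.

\begin{Lemma}\label{runge}
Let $(A_1,B_1),\dots,(A_n,B_n)$ be separated pairs, let $L\subset T$ be compact, and let $m\ge1$. There is a $P\in\cO(T)$ such that $m\le|P|\le2m$ on $L\cap A_1\cap\dots\cap A_n$, and $|P|\le1$ on $L\cap A_1\cap\dots\cap A_{i-1}\cap B_i$ for each $i$.
\end{Lemma}

\begin{proof}
By Runge's theorem in one variable, there are $\phi_i\in\cO(T)$ with $1\le|\phi_i|\le2^{1/n}$ on $L\cap A_i$, and with $|\phi_i|$ as small as we wish on $L\cap B_i$. Choose them in the order $i=n,\dots,1$, so that $2m|\phi_i\phi_{i+1}\cdots\phi_n|\le1$ on $L\cap B_i$. Take $P=m\phi_1\cdots\phi_n$.
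\end{proof}

\begin{Theorem}\label{stein}
Let $\alpha$ be non-Brjuno. For a subset $E$ of a Stein manifold $T$, the following are equivalent.

{\rm(a)} $E$ is a countable union of $\cO(T)$-convex compact sets.

{\rm(b)} $E=\Conv(P)$ for a series $P$ with coefficients in $\cO(T)$.

{\rm(c)} $E=\Lin(f)$ for a holomorphic family $f$ of germs over $T$.
\end{Theorem}

\begin{proof}
Let $L_1\subset L_2\subset\cdots$ be $\cO(T)$-convex compact sets whose interiors cover $T$.

The coefficients of the linearizing series of a holomorphic family are holomorphic, so (c) implies (b). If (b) holds, then $E$ is the union over $m$ of the $\cO(T)$-convex sets $\{t\in L_m:|P_j(t)|\le m^j\text{ for all }j\ge1\}$, which gives (a).

To see that (b) implies (c), choose $M_j\ge1$ with $M_j^j>\sup_{L_j}|P_j|$, and put $s_j=P_j(t)$ in Theorem \ref{universal}. For each $m$ there is an $R>0$ such that $|P_j|R^j<M_j^j$ on $L_m$ for all $j$. By (\ref{cauchy}) the resulting family is holomorphic near $T\times\{0\}$, and its linearization set is $E$.

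Finally, suppose that $E=\bigcup_{j\ge1}K_j$, with each $K_j$ compact and $\cO(T)$-convex. By the Lindel\"of property there are $p_{ji}\in\cO(T)$ with
$$K_j=\{\re p_{ji}\le0\text{ for all }i\ge1\}.$$
Let $n_j(t)$ be the least $i$ with $\re p_{ji}(t)>0$, and put $n_j(t)=\infty$ for $t\in K_j$. List the finite sequences of positive integers in such a way that each occurs infinitely often. Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be the $\nu$-th sequence. Order the indices $(j,i)$ with $j\le m$ and $i\le\sigma_j$ lexicographically. For $i<\sigma_j$ put
$$A_{ji}=\{\re p_{ji}\le0\},\qquad B_{ji}=\{\re p_{ji}\ge1/\nu\},$$
and for $i=\sigma_j$ interchange the two sets. Let $P_\nu$ be given by Lemma \ref{runge} for these pairs, the set $L_\nu$, and the number $m$.

Let $t\notin E$, and fix $m$. Take a large $\nu$ for which $\sigma=(n_1(t),\dots,n_m(t))$. Then $t$ lies in $L_\nu$ and in all the $A_{ji}$, so $|P_\nu(t)|\ge m$. Thus the sequence $P_\nu(t)$ is unbounded.

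Let $t\in E$, and let $l$ be the least index with $t\in K_l$. For all large $\nu$ we have $t\in L_\nu$, and $\re p_{j,n_j(t)}(t)\ge1/\nu$ for $j<l$. Consider such a $\nu$. If $\sigma_j=n_j(t)$ for all $j\le m$, then $m<l$ and $t$ lies in all the $A_{ji}$, so $|P_\nu(t)|\le2l$. Otherwise let $j\le l$ be the first index with $\sigma_j\ne n_j(t)$, and put $i=\min(\sigma_j,n_j(t))$. Then $t$ lies in $B_{ji}$ and in all the preceding sets $A$, so $|P_\nu(t)|\le1$. Thus the sequence $P_\nu(t)$ is bounded.

Therefore $E=\Conv\bigl(\sum_\nu P_\nu(t)^\nu z^\nu\bigr)$, and (a) implies (b).
\end{proof}

\begin{Corollary}
Over a Stein manifold, a countable union of linearization sets of holomorphic families is again such a set. The same holds for the convergence sets of series with holomorphic coefficients.
\end{Corollary}

\begin{Corollary}
A subset of $\CC^n$ is the convergence set of a series with entire coefficients if and only if it is a countable union of polynomially convex compact sets.
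\end{Corollary}

\end{document}
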